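\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}

\title{\Large\bf Pathwise Random Attractors for Energy-Critical\\ Wave Equations Driven by Nonlinear Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the weakly damped wave equation on $\R^3$, driven by nonlinear infinite-dimensional white noise of arbitrary intensity, generates a multivalued random dynamical system with a compact measurable pullback attractor. The drift is only continuous and may have energy-critical quintic growth. The diffusion coefficient depends on position and displacement, is H\"older continuous of any order above $1/2$, and in the quintic case may have any subquadratic power growth. The attractor lies in $H^1\times L^2$ if the noise decays at infinity, and in a weighted energy space otherwise. For smoother coefficients the system is single-valued and is a version of the It\^o solution. The proof splits the noise at infinitely many time scales, and it applies to fractional noise of every Hurst index. We also show that an arbitrarily small noise depending on the velocity can prevent the existence of a random dynamical system in the energy space.
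\end{abstract}

\section{Introduction}

We investigate the pathwise long-term dynamics of the stochastic wave equation on $\R^3$
\begin{equation}\label{eq}
u_{tt}+\alpha u_t-\Delta u+\lambda u+f(x,u)
=g(t,x)+\varepsilon u\,\dot w_0+\sum_{k=1}^\infty\sigma_k(x,u)\,\dot w_k,\qquad t>\tau,
\end{equation}
with initial data
\begin{equation}\label{ic}
u(\tau,x)=u_0(x),\qquad u_t(\tau,x)=u_1(x).
\end{equation}
Here $\alpha,\lambda>0$, the force $g$ is deterministic, and $f$ and $\sigma_k$ are nonlinear functions which need not be locally Lipschitz. The $w_k$, $k\ge0$, are independent two-sided fractional Brownian motions with Hurst index $H\in(0,1)$. The main case is white noise, $H=1/2$. There the It\^o and Stratonovich interpretations agree, because $u$ is differentiable in time.

A pathwise attractor describes how a whole set of initial states evolves under one realization of the noise. To define it, one must solve the equation for all initial states outside a single null set. It\^o theory gives a null set for each state, and in infinite dimensions these sets cannot in general be merged. Random attractors of wave equations have therefore been constructed mainly for additive or linear multiplicative noise. Our starting point is the paper of Wang \cite{W15}. It obtains a multivalued cocycle and a measurable attractor for \eqref{eq} when $H=1/2$, all $\sigma_k$ vanish, $\varepsilon$ is small, and $f$ is continuous with at most cubic growth. For nonlinear noise this program has been pursued by changing the problem: white noise is replaced by colored noise in \cite{W22}, and pathwise attractors are replaced by attractors in Bochner spaces in \cite{W19}. The question behind these works is whether a pathwise attractor exists for nonlinear white noise itself.

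Theorem \ref{main} answers this question for \eqref{eq}. For white noise it reads as follows. Let $f$ be continuous and dissipative, with growth of order $\gamma\le5$; if $\gamma=5$, assume that $f(x,s)/s^5$ has a limit as $|s|\to\infty$. Let the $\ell^2$-valued function $\sigma=(\sigma_k)$ be H\"older continuous of some order above $1/2$, with growth of order $q<(\gamma+3)/4$ in $s$. Then \eqref{eq} generates a multivalued cocycle with a unique tempered pullback attractor, \emph{whatever the size of $\sigma$}. The phase space is $H^1(\R^3)\times L^2(\R^3)$ if $\sigma$ decays like $|x|^{-\kappa}$ with $\kappa>3/2$. Without any decay, for example for spatially homogeneous noise, the theorem holds in a weighted energy space. The term $\varepsilon u\,\dot w_0$, with $\varepsilon$ small, is kept only to include the equation of \cite{W15}; in the weighted space with $\gamma>1$, any multiple of $u$ can be put into $\sigma$ instead.

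Two further results complete the picture. For smoother coefficients, Theorem \ref{single} shows that the cocycle is single-valued and continuous, and that it is a version of the It\^o solution. Theorem \ref{noflow} shows that the restriction to noise depending on $(x,u)$ cannot be dropped: with the noise $\varepsilon u_t\,\dot w$ and any $\varepsilon\ne0$, even the linear equation has no upper semicontinuous compact-valued cocycle.

The main difficulty is to obtain an energy estimate that holds simultaneously for all solutions. The classical substitution subtracts from $u_t$ the diffusion coefficient times an Ornstein--Uhlenbeck process. This requires a derivative of $\sigma$, and for superlinear $\sigma$ it creates the term $f(u)\sigma(u)$, which the energy does not control. We instead decompose the noise field according to amplitude, location and frequency in $(x,s)$, and average each piece over its own time scale. The noise then becomes $\partial_t\Sigma+R$. The field $\Sigma$ is Lipschitz in $s$, with a constant that is as small as we wish in mean square. The field $R$ is large but grows more slowly than $|s|^{(\gamma+1)/2}$.

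The other difficulties are the critical growth of $f$ and the unbounded domain. We control Strichartz norms by comparing with the unforced quintic equation on small light cones, which needs no modulus of continuity for $f$. For compactness we use the energy method of Ball \cite{Ball} and Moise, Rosa and Wang \cite{MRW}. After the decomposition of the noise, the whole dissipation density is convex in the highest derivatives and has an integrable lower bound. One lower semicontinuity argument then gives strong convergence, and no tail estimates are needed.

Random attractors go back to \cite{CF,FS}; the non-autonomous and multivalued frameworks used here come from \cite{W12,CGSV,W15}. For wave equations with additive noise see \cite{CDF,W11,LY}. Fan \cite{Fan} treats an equation of sine-Gordon type on a bounded domain with a sublinear multiplicative noise. Rough path methods give attractors for parabolic equations with smooth nonlinear noise \cite{YLZ}, using the smoothing of the semigroup. Pathwise well-posedness of wave equations with multiplicative noise, including noise much rougher in space than ours, is studied in \cite{QT,CDST,CLO}. We know of no earlier pathwise attractor theorem for wave equations with general Lipschitz white noise of arbitrary intensity, even with cubic drift. Deterministic quintic attractors are constructed in \cite{KSZ,SZ,MSSZ}, and from \cite{SZ} we take the idea of reducing Strichartz bounds to those of \cite{BG,Tao}. Our stochastic integral is a nonlinear Young integral as in \cite{CG,HL}. Making an auxiliary stationary process small by shortening its memory is a device from \cite{CF}. We do not claim that the exponents $1/2$ and $(\gamma+3)/4$ are optimal.

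Section 2 contains the definitions and the decomposition of the noise. The cocycle is constructed in Section 3, its asymptotic compactness is proved in Section 4, and the attractor is obtained in Section 5. Section 6 treats velocity-dependent noise.

We write $\jb{x}=(1+|x|^2)^{1/2}$, $(\varphi_1,\varphi_2)=\int\varphi_1\varphi_2\,dx$ and $\cE=H^1(\R^3)\times L^2(\R^3)$. Fix $K\ge0$ and $\gamma\in[1,5]$, and put $\rho=\jb{x}^{-K}$. A subscript $\rho$ on a function space refers to the measure $\rho\,dx$. The phase space is the separable reflexive Banach space
\[
X=(H^1_\rho\cap L^{\gamma+1}_\rho)\times L^2_\rho ,
\]
which equals $\cE$ when $K=0$. We write $\vec u=(u,u_t)$.

\section{Multivalued cocycles and decomposition of the noise}

Let $(\Omega_0,\cF,P,\{\theta_t\})$ be a metric dynamical system. A set-valued map into $X$ is called measurable if, for every open $O\subset X$, the points whose image meets $O$ form a measurable set. The next two definitions follow \cite{W15}.

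\begin{defn}
A map $\Phi$ from $\R^+\times\R\times\Omega_0\times X$ to the nonempty closed subsets of $X$ is a \emph{multivalued cocycle} if $\Phi(\cdot,\tau,\cdot,\cdot)$ is $\mathcal B(\R^+)\otimes\cF\otimes\mathcal B(X)$-measurable for each $\tau$, $\Phi(0,\tau,\omega,\xi)=\{\xi\}$, and
\[
\Phi(t+t',\tau,\omega,\cdot)=\Phi(t,\tau+t',\theta_{t'}\omega,\cdot)\circ\Phi(t',\tau,\omega,\cdot).
\]
\end{defn}

A function $y(t)$ is \emph{tempered} if $e^{ct}|y(t)|\to0$ as $t\to-\infty$ for every $c>0$. Let $\cD$ consist of the families $D=\{D(\tau,\omega)\}$ of nonempty bounded subsets of $X$ for which $t\mapsto\sup\{\|\xi\|_X:\xi\in D(\tau+t,\theta_t\omega)\}$ is tempered for all $\tau$ and $\omega$.

\begin{defn}
A family $\cA\in\cD$ is a \emph{$\cD$-pullback attractor} of $\Phi$ if, for all $\tau$ and $\omega$:
\begin{itemize}
\item[(i)] $\cA(\tau,\omega)$ is compact and $\cA(\tau,\cdot)$ is $\cF$-measurable;
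\item[(ii)] $\Phi(t,\tau,\omega,\cA(\tau,\omega))=\cA(\tau+t,\theta_t\omega)$ for $t\ge0$;
\item[(iii)] for each $D\in\cD$, the Hausdorff semidistance from $\Phi(t,\tau-t,\theta_{-t}\omega,D(\tau-t,\theta_{-t}\omega))$ to $\cA(\tau,\omega)$ tends to zero as $t\to\infty$.
\end{itemize}
\end{defn}

As in \cite{W15}, the $\sigma$-algebra $\cF$ will not be completed. We use the following criterion.

\begin{lem}\label{meas}
Let $Y$ be a standard Borel space, $Z$ a Polish space, and $\mathcal G\subset Y\times Z$ a Borel set with compact sections $\mathcal G_y$. If $\pi:Y\times Z\to X$ is Borel and continuous in its second variable, then $y\mapsto\pi(y,\mathcal G_y)$ is measurable.
\end{lem}

\begin{proof}
By the Arsenin--Kunugui theorem \cite[Theorem 18.18]{Kec}, a Borel subset of $Y\times Z$ with $\sigma$-compact sections has a Borel projection on $Y$. Apply this to $\mathcal G\cap\pi^{-1}(C)$ with $C$ closed. Every open subset of $X$ is a countable union of closed sets.
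\end{proof}

We now state the assumptions on $\sigma=(\sigma_k)_{k\ge1}:\R^3\times\R\to\ell^2$. For some $L>0$,
\begin{equation}\label{s1}
\|\sigma(x,s)\|_{\ell^2}\le L\jb{x}^{-\kappa}\jb{s}^q,\qquad
\|\sigma(x,s)-\sigma(x',s')\|_{\ell^2}\le L\jb{x}^{-\kappa}\jb{s}^q d^{\,\beta}
\end{equation}
whenever $d=|x-x'|+|s-s'|/\jb{s}\le1/2$. The exponents satisfy
\begin{equation}\label{s2}
1-H<\beta\le1,\qquad 0\le q<1+\frac{H(\gamma-1)}2,\qquad \kappa\ge0,\qquad K+2\kappa>3.
\end{equation}
For example, if $\gamma>1$ and $K>3$, every globally Lipschitz $\sigma:\R\to\ell^2$ is allowed. If $H=1/2$, $\gamma=5$ and $K>3$, so is $\sigma_1(s)=L|s|^q$ for any $L$ and any $q\in(1/2,2)$.

Fix $h\in(0,H)$, $\beta_1<\beta$ and $q_1>q$ with $h+\beta_1>1$ and $q_1<1+h(\gamma-1)/2$. Define $p$ and $m$ by
\[
p=q_1+\frac{1-h}{h}(q_1-1)_+,\qquad \frac12+\frac p{\gamma+1}+\frac1m=1.
\]
Then $0<p<(\gamma+1)/2\le3$ and $2<m<\infty$. Since $K+2\kappa>3$, we can fix $\iota>0$ so small that
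\[
\psi(x):=\jb{x}^{\iota/h-\kappa}\in L^2_\rho\cap L^{\gamma+1}_\rho\cap L^m_\rho .
\]

Consider the Gaussian field $M(t,x,s)=\sum_{k\ge1}\sigma_k(x,s)w_k(t)$ in the coordinates $y=(x,y_4)\in\R^4$, where $s=\sinh y_4$. For $n=(n',n_4)\in\Z^4$ let $Q_n=n+[-2,2]^4$, and set
\[
[M]_n=\sup_{-1\le t'<t\le0}\frac{\|M(t)-M(t')\|_{C^{\beta_1}(Q_n)}}{|t-t'|^h}.
\]
By \eqref{s1}, $\|\sigma\|_{C^\beta(Q_n;\ell^2)}\le C\jb{n'}^{-\kappa}e^{q|n_4|}$. Moreover $M(t)-M(t')$ has the law of $|t-t'|^HM(1)$. Kolmogorov's criterion, applied first in $y$ and then in $t$, gives a continuous version of $M$ with
$(\EE[M]_n^r)^{1/r}\le C_r\jb{n'}^{-\kappa}e^{q|n_4|}$ for all $r<\infty$. Put
\[
W_n=\jb{n'}^{\iota-\kappa}e^{q_1|n_4|},\qquad N=\sup_n\frac{[M]_n}{W_n},\qquad
N_0=\sup_{t,t'\in[-1,0]}|w_0(t)-w_0(t')|.
\]
Bounding the supremum over $n$ by a sum of high powers shows that $N$ has all moments. So does $N_0$.

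Let $\Omega$ be the Polish space of continuous pairs $\omega=(w_0,M)$ vanishing at $t=0$. Let $P$ be the law of the noise and $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. This flow is ergodic, being a factor of the mixing shift of the $w_k$. For $j\in\Z$ and $t\in[j-1,j]$ we have $N(\theta_t\omega)\le N(\theta_{j-1}\omega)+N(\theta_j\omega)$, and likewise for $N_0$. By the Borel--Cantelli lemma and the ergodic theorem, the set $\Omega_0$ of those $\omega$ for which
\begin{equation}\label{erg}
\sup_{t\in\R}\frac{(N+N_0)(\theta_t\omega)}{1+|t|}<\infty,\qquad
\lim_{T\to\infty}\frac1T\int_{-T}^0(N^2,N_0^2)(\theta_t\omega)\,dt=(\EE N^2,\EE N_0^2)
\end{equation}
is an invariant Borel set of full measure. From now on $\cF$ is its Borel $\sigma$-algebra. The noise in \eqref{eq} is the time derivative of the field
\[
\cM(t,x,s)=\varepsilon s\,w_0(t)+M(t,x,s),
\]
evaluated at $s=u$. The next lemma is the key step.

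\begin{lem}\label{split}
Suppose \eqref{s1}--\eqref{s2} hold. For every $\ell\in(0,1]$ and $\omega\in\Omega_0$ there are functions $\Sigma$ and $R$ of $(t,x,s)$ such that $\Sigma$, $\Sigma_s$, $\nabla_x\Sigma$, $R$ are continuous,
\begin{equation}\label{dec}
\cM(t,x,s)-\cM(t',x,s)=\Sigma(t,x,s)-\Sigma(t',x,s)+\int_{t'}^tR(r,x,s)\,dr,
\end{equation}
and
\begin{equation}\label{bd}
|\Sigma_s|\le a(t),\qquad |\Sigma|+|\nabla_x\Sigma|\le a(t)(|s|+\psi),\qquad |R|\le a(t)|s|+b(t)\psi\jb{s}^p.
\end{equation}
Here, with $C_1$ independent of $\ell$, $\varepsilon$ and $\omega$,
\begin{equation}\label{ab}
a(t)^2=C_1\ell^{2h}N(\theta_t\omega)^2+2\varepsilon^2N_0(\theta_t\omega)^2,\qquad b(t)=C_1\ell^{h-1}N(\theta_t\omega).
\end{equation}
\end{lem}

\begin{proof}
For a continuous function $Z$ of time and $0<l\le1$, put
\[
\Sigma_lZ(t)=\frac1l\int_0^l\big(Z(t)-Z(t-r)\big)\,dr,\qquad R_lZ(t)=\frac{Z(t)-Z(t-l)}l .
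\]
Then $Z-\Sigma_lZ$ has derivative $R_lZ$. We apply this to the pieces of $\cM$, with a different $l$ for each piece.

Let $\varphi_j=2^{4j}\varphi_0(2^j\cdot)$, where $\varphi_0$ is a mollifier supported in the unit ball of $\R^4$, and set $\varphi_{-1}=0$. Choose $\chi\in C_c^\infty((-1,1)^4)$ with $\sum_n\chi(y-n)=1$. For $j\ge0$ and $n\in\Z^4$ define
\[
M_{j,n}=\chi(y-n)\,(\varphi_j-\varphi_{j-1})*_yM,\qquad
l(j,n)=\ell\,2^{-j}\jb{n'}^{-\iota/h}e^{-(q_1-1)_+|n_4|/h}.
\]
Then $M=\sum M_{j,n}$. For $i=0,1$ and $0\le r\le1$,
\[
|\nabla_y^i(M_{j,n}(t)-M_{j,n}(t-r))|\le CN(\theta_t\omega)\,W_n\,2^{j(i-\beta_1)}r^h .
\]
Consequently
\begin{align*}
|\nabla_y^i\Sigma_{l(j,n)}M_{j,n}|&\le CN(\theta_t\omega)\,\ell^{h}\,2^{j(1-\beta_1-h)}\jb{n'}^{-\kappa}e^{|n_4|},\\
|R_{l(j,n)}M_{j,n}|&\le CN(\theta_t\omega)\,\ell^{h-1}\,2^{j(1-\beta_1-h)}\jb{n'}^{\iota/h-\kappa}e^{p|n_4|}.
\end{align*}
These bounds are summable in $j$ because $h+\beta_1>1$, and the supports have bounded overlap in $n$. Hence
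\[
\Sigma=\varepsilon s\,\Sigma_1w_0+\sum_{j,n}\Sigma_{l(j,n)}M_{j,n},\qquad
R=\varepsilon s\,R_1w_0+\sum_{j,n}R_{l(j,n)}M_{j,n}
\]
converge locally uniformly, as do the first $y$-derivatives of the first series, and \eqref{dec} holds. On the support of $M_{j,n}$ we have $\jb{n'}\sim\jb{x}$ and $e^{|n_4|}\sim\jb{s}$. Also $\partial_s=\jb{s}^{-1}\partial_{y_4}$, $\jb{x}^{-\kappa}\le\min(1,\psi)$, and $|\Sigma_1w_0|,|R_1w_0|\le N_0(\theta_t\omega)$. This gives \eqref{bd}.
\end{proof}

We suppress $x$ in expressions such as $\Sigma(t,x,u(t,x))$.

\begin{lem}\label{young}
Let $\omega\in\Omega_0$, $\vec u\in C([t',t];X)$ and $\varphi\in C_c^\infty(\R^3)$. As the mesh of a partition $\{t_i\}$ of $[t',t]$ tends to zero, the sums
\begin{equation}\label{riem}
\sum_i\big(\cM(t_{i+1},u(t_i))-\cM(t_i,u(t_i)),\varphi\big)
\end{equation}
converge. Their limit, denoted by $\int_{t'}^t(\cM(dr,u),\varphi)$, equals
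\[
\big(\Sigma(t,u(t))-\Sigma(t',u(t')),\varphi\big)+\int_{t'}^t\big(R(r,u)-\Sigma_s(r,u)u_t,\varphi\big)\,dr .
\]
\end{lem}

\begin{proof}
By \eqref{dec} and the chain rule, the $i$th term is the pairing of $\varphi$ with
\[
\Sigma(t_{i+1},u(t_{i+1}))-\Sigma(t_i,u(t_i))+\int_{t_i}^{t_{i+1}}\big[R(r,u(t_i))-\Sigma_s(t_{i+1},u(r))u_t(r)\big]dr .
\]
The first difference telescopes. By \eqref{bd}, $p<3$ and $H^1_\loc\subset L^6_\loc$, the functions $(R(r,u(r')),\varphi)$ and $(\Sigma_s(r,u(r'))u_t(r'),\varphi)$ are uniformly continuous in $(r,r')$. The claim follows.
\end{proof}

\section{Multivalued cocycles for wave equations}

Let $f:\R^3\times\R\to\R$ be continuous, and let $F(x,s)=\int_0^sf(x,r)\,dr$. We assume that
\begin{align}
|f(x,s)|&\le c_1(|s|+|s|^\gamma)+\phi_1(x),\label{f1}\\
sf(x,s)&\ge c_2F(x,s)-\phi_2(x),\label{f2}\\
F(x,s)&\ge c_3|s|^{\gamma+1}-\phi_3(x),\label{f3}
\end{align}
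with $c_i>0$ and nonnegative functions $\phi_1\in L^2_\rho$, $\phi_2,\phi_3\in L^1_\rho$. If $\gamma=5$, we also assume that
\begin{equation}\label{f4}
c(x)=\lim_{|s|\to\infty}f(x,s)/s^5\quad\text{exists, locally uniformly in }x.
\end{equation}
Then $c$ is continuous with values in $[6c_3,c_1]$. If $\gamma<5$, we put $c=0$. The force satisfies
\begin{equation}\label{g}
g\in L^2_\loc(\R;L^2_\rho),\qquad \int_{-\infty}^0e^{rt}\|g(t)\|^2_{L^2_\rho}\,dt<\infty\quad\text{for all }r>0 .
\end{equation}
Conditions \eqref{s1}--\eqref{s2} and \eqref{f1}--\eqref{g} are in force throughout Sections 3--5.

\begin{defn}\label{sol}
Let $\tau\in\R$ and $\omega\in\Omega_0$. A \emph{$(\tau,\omega)$-solution} on an interval $I$ is a function $u$ with
\begin{equation}\label{class}
\vec u\in C(I;X),\qquad u\in L^5_\loc(I;L^{10}_\loc(\R^3)),
\end{equation}
such that, for all $t'<t$ in $I$ and all $\varphi\in C_c^\infty(\R^3)$,
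\[
(u_t(t)-u_t(t'),\varphi)+\int_{t'}^t\big[(\alpha u_t+\lambda u+f(u)-g(\tau+r),\varphi)+(\nabla u,\nabla\varphi)\big]dr=\int_{t'}^t(\cM(dr,u),\varphi).
\]
\end{defn}

We have shifted the time $\tau$ in \eqref{ic} to $0$. The definition does not involve the decomposition of the noise. The space-time condition in \eqref{class} is the usual Shatah--Struwe condition; for $\gamma\le3$ it follows from \eqref{str} below.

If $H=1/2$ and $\vec u$ is an adapted process with paths in \eqref{class}, then \eqref{riem} is almost surely the usual It\^o sum, since $u(t_i)$ is independent of the later increments of the noise. So its limit is the It\^o integral. Using countably many $t',t,\varphi$, we see that \emph{such a process solves the It\^o equation if and only if almost all its paths are solutions in the sense of Definition \ref{sol}.}

Fix $\tau$, $\omega$ and $\ell$, and write $g$ for $g(\tau+\cdot)$. Put $v=u_t-\Sigma(t,u)$ and $U=(u,v)$. By \eqref{bd}, the correspondence between $\vec u$ and $U$ is a homeomorphism of $X$, jointly continuous in $t$ in both directions. It changes $1+\|\cdot\|_X$ by a factor of at most $C(1+a(t))$. By Lemma \ref{young}, the equation becomes
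\begin{equation}\label{sys}
\begin{aligned}
u_t&=v+\Sigma(t,u),\qquad v_t=\Delta u-f(u)+Q_1,\\
Q_1&=g-\lambda u+R(t,u)-(\alpha+\Sigma_s(t,u))(v+\Sigma(t,u)).
\end{aligned}
\end{equation}
A \emph{solution of \eqref{sys}} is a distributional solution with $U\in L^\infty_\loc(I;X)$ and $u\in L^5_\loc(I;L^{10}_\loc)$. Lemma \ref{energy} will show that $U\in C(I;X)$, so the two notions of solution are equivalent.

We use two known results. First, solutions of the linear system
\begin{equation}\label{lin}
u_t=v+P,\qquad v_t=\Delta u+Q
\end{equation}
with data in $\cE$ and $(P,Q)\in L^1\cE$ are unique, continuous in $\cE$, and propagate with speed at most one. On intervals $[t_0,t_1]$ of length at most $1$ they satisfy \cite{Sog}
\begin{equation}\label{str}
\|U\|_{L^\infty\cE}+\|u\|_{L^5L^{10}}\le C_S\big(\|U(t_0)\|_\cE+\|P\|_{L^1H^1}+\|Q\|_{L^1L^2}\big).
\end{equation}
Second, for $c\in\{0\}\cup[6c_3,c_1]$ and data of norm at most $A$ in $\cE$, the equation $\bar u_{tt}-\Delta\bar u+c\bar u^5=0$ has a global solution with
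\begin{equation}\label{bg}
\|\bar u\|_{L^5(\R;L^{10}(\R^3))}\le S(A)<\infty .
\end{equation}
For $c=1$ this is due to Bahouri and G\'erard \cite{BG}; see also \cite[Theorem 1.1]{Tao}, whose $L^4L^{12}$ bound gives \eqref{bg} by interpolation with $L^\infty L^6$. Other positive $c$ follow by multiplying $\bar u$ by $c^{1/4}$.

We next define the energy. Fix $\delta>0$ so small that the forms $\frac12(v^2+\lambda u^2)+\delta uv$ and $(\alpha-\delta)v^2+\alpha\delta uv+\delta\lambda u^2$ are positive definite. Put
\begin{align*}
e&=\tfrac12(v^2+|\nabla u|^2+\lambda u^2)+\delta uv+F(x,u)+\phi_3,\\
d_0&=(\alpha-\delta)v^2+\alpha\delta uv+\delta\lambda u^2+\delta|\nabla u|^2+\delta uf(x,u),\\
\phi&=\phi_1^2+\phi_2+\phi_3+\psi^2+\psi^{\gamma+1}+\psi^m\in L^1_\rho .
\end{align*}
By \eqref{f2}--\eqref{f3}, there is $\mu>0$ such that
\begin{equation}\label{coer}
e\ge C^{-1}(v^2+|\nabla u|^2+u^2+|u|^{\gamma+1}),\qquad d_0\ge4\mu e-C\phi .
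\end{equation}
Let $\varrho(x)=\rho(\vartheta x)$, a weight equivalent to $\rho$. Since $|\nabla\varrho|\le K\vartheta\varrho$, we can fix $\vartheta>0$ so small that
$|(v+\delta u)\nabla u\cdot\nabla\log\varrho|\le\mu e$. Define
\[
E(U)=\int\varrho\,e\,dx .
\]
Then $E$ is continuous on $X$, $\|U\|_X\le C(1+E(U))$, and $0\le E(U)\le C(1+\|U\|_X)^{\gamma+1}$.

The functional $E$ is the sum of a squared Hilbert norm on $H^1_\rho\times L^2_\rho$, of $c_3\int\varrho|u|^{\gamma+1}$, and of $\int\varrho(F+\phi_3-c_3|u|^{\gamma+1})$. Each term is weakly sequentially lower semicontinuous, the last by Rellich's theorem and Fatou's lemma. Hence so is $E$. By uniform convexity of the first two norms,
\begin{equation}\label{rr}
U_n\rightharpoonup U\ \text{ in }X,\quad\limsup E(U_n)\le E(U)\quad\Longrightarrow\quad U_n\to U\ \text{ in }X.
\end{equation}

\begin{lem}\label{energy}
There is $C_0$ such that the following holds with
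\[
\nu(t)=\mu-C_0a(t)^2,\qquad G=C(1+a^2+b^m)\phi+Cg^2 .
\]
Every solution of \eqref{sys} belongs to $C(I;X)$, $E(U)$ is locally absolutely continuous, and
\begin{equation}\label{en}
\frac d{dt}E(U)+\nu(t)E(U)=-\int\varrho\,\Lambda(t,x,u,v,\nabla u)\,dx .
\end{equation}
Here $\Lambda\ge-G$, and $\Lambda$ is measurable in $(t,x)$, continuous in $(u,v,\nabla u)$ and convex in $(v,\nabla u)$. The constants $\mu$ and $C_0$ depend only on $\alpha,\lambda,\gamma,c_1,c_2,c_3$.
\end{lem}

\begin{proof}
Locally in space and time, $\Sigma(t,u)\in L^\infty H^1$, $Q_1\in L^2L^2$ and $f(u)\in L^1L^2$. So for each $\zeta\in C_c^\infty(\R^3)$, the function $\zeta U$ solves \eqref{lin} with forcing in $L^1\cE$, and it is continuous in $\cE$. Mollification in $x$ justifies differentiating the quadratic part of $e$. Also $\partial_tF(x,u)=f(u)u_t$, since the right side is locally integrable. In distributions we obtain
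\[
\partial_te=\operatorname{div}\big((v+\delta u)\nabla u\big)-d_0+d_1,
\]
where
\[
d_1=\Sigma_s|\nabla u|^2+\nabla_x\Sigma\cdot\nabla u+(\lambda u+f+\delta v)\Sigma
+(v+\delta u)\big[g+R-\alpha\Sigma-\Sigma_s(v+\Sigma)\big].
\]
By \eqref{bd} and \eqref{f1}, $|f\Sigma|\le Ca(e+\phi)$. In the same way $d_1$ is bounded by $C(a+a^2)(e+\phi)$, apart from the contribution
\[
|v+\delta u|\big(|g|+b\psi\jb{u}^p\big)\le\tfrac\mu2e+C(g^2+b^2\psi^2+b^m\psi^m).
\]
The last inequality is Young's inequality with exponents $2$, $(\gamma+1)/p$ and $m$. Using $Ca\le\mu/2+C'a^2$, we get $|d_1|\le(\mu+C_0a^2)e+G$.

Test the identity for $e$ with $\varrho(x)\chi(x/n)$, where $\chi$ is now a standard cutoff on $\R^3$, and let $n\to\infty$. Dominated convergence gives \eqref{en} in integrated form, with
\[
\Lambda=d_0-d_1+(v+\delta u)\nabla u\cdot\nabla\log\varrho-\nu e .
\]
After enlarging the constant in $G$, \eqref{coer} gives $\Lambda\ge\mu e-G\ge-G$. The function $\Lambda$ is a polynomial of degree at most two in $(v,\nabla u)$ which is bounded below, so it is convex in these variables. Finally, $U$ is weakly continuous in $X$ and $E(U)$ is continuous, so \eqref{rr} gives $U\in C(I;X)$.
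\end{proof}

Put $\Gamma(t)=\int\varrho\,G\,dx$. For $t_0\le t$, Lemma \ref{energy} yields
\begin{equation}\label{gron}
E(U(t))\le e^{-\int_{t_0}^t\nu}E(U(t_0))+\int_{t_0}^te^{-\int_r^t\nu}\,\Gamma(r)\,dr .
\end{equation}

\begin{lem}\label{strich}
Let $I$ be a compact interval, $B$ a ball and $A>0$. There is $C$ such that every solution of \eqref{sys} on an interval $J\subset I$ with $\sup_J\|U\|_X\le A$ satisfies $\|u\|_{L^5(J;L^{10}(B))}\le C$. The constant depends on $\Sigma,R,g$ only through $\sup_I(a+b)$ and $\|g\|_{L^2(I;L^2_\rho)}$.
\end{lem}

\begin{proof}
We may assume that $J$ is compact. Choose a cutoff $\zeta$ equal to $1$ within distance $1$ of $B$. Then $\|\zeta U(t)\|_\cE\le A_1$, with $A_1$ depending only on $A$ and $B$.

Let $\eta\in(0,1)$. By \eqref{f1} and \eqref{f4}, there are $r\le1/2$ and $C_\eta$ such that
\[
|f(x,s)-c(x_0)s^5|\le\eta|s|^5+C_\eta+\phi_1(x)\qquad\text{for }x_0\in B,\ |x-x_0|\le2r .
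\]
For $x_0\in B$, $t_0\in J$ and $T\le r$, consider the truncated cone
\[
\cC=\{(t,x):\ t\in J\cap[t_0,t_0+T],\ |x-x_0|\le2r-(t-t_0)\}.
\]
Let $\bar u$ be the solution in \eqref{bg} with $c=c(x_0)$ and data $\zeta U(t_0)$ at time $t_0$. Let $W=(w,z)$ solve \eqref{lin} with zero data at $t_0$ and
\[
P=\zeta\,\Sigma(t,u),\qquad Q=1_\cC\big(Q_1-f(u)+c(x_0)\bar u^5\big).
\]
Finite speed of propagation for \eqref{lin} gives $u=\bar u+w$ in $\cC$. Therefore
\[
|Q|\le1_\cC(|Q_1|+C_\eta+\phi_1)+C\big(\eta|\bar u|^5+|\bar u|^4|w|+|w|^5\big).
\]
The $L^1L^2$ norm of the first term and the $L^1H^1$ norm of $P$ add up to at most $C'_\eta T^{1/2}$. Choose $T=T(\eta)$ so that this is at most $\eta$.

Divide $J\cap[t_0,t_0+T]$ into at most $n_0=(S(A_1)/\eta_0)^5+1$ intervals $[t_i,t_{i+1}]$ on which $\|\bar u\|_{L^5L^{10}}\le\eta_0\le1$. On each of them, \eqref{str} shows that the continuous function $y(t)=\|W\|_{L^\infty(t_i,t;\cE)}+\|w\|_{L^5(t_i,t;L^{10})}$ satisfies
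\[
y\le C_S\|W(t_i)\|_\cE+C(\eta+\eta_0^4y+y^5).
\]
Here $C$ is independent of $\eta$ and $\eta_0$. Fix $\eta_0$ with $C\eta_0^4\le1/4$. As long as $Cy^4\le1/4$, we have $y\le2C_S\|W(t_i)\|_\cE+2C\eta$. If $\eta$ is small in terms of $n_0$, a continuity argument and induction on $i$ give $\|w\|_{L^5L^{10}}\le1$.

Hence $\|1_\cC u\|_{L^5L^{10}}\le S(A_1)+1$. The numbers $r$ and $T$ do not depend on the solution, so a fixed number of such cones covers $J\times B$.
\end{proof}

\begin{lem}\label{limit}
Let $U_n$ be solutions of \eqref{sys} on $I=[t_0,t_1]$, bounded in $C(I;X)$.
\begin{itemize}
\item[(i)] There are a subsequence and a solution $U$ such that $U_n(r_n)\rightharpoonup U(t)$ in $X$ whenever $r_n\to t$ in $I$.
\item[(ii)] For any sequence converging as in (i), and $r_n\to t$,
\begin{equation}\label{defect}
\limsup_nE(U_n(r_n))-E(U(t))\le e^{-\int_{t_0}^t\nu}\Big(\limsup_nE(U_n(t_0))-E(U(t_0))\Big).
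\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) On each ball $B$, the derivatives $\partial_tU_n$ are bounded in $L^2(I;L^2(B)\times H^{-1}(B))$. The Arzel\`a--Ascoli theorem gives a subsequence with the stated weak convergence, and with $u_n\to u$ in $C(I;L^2_\loc)$ and almost everywhere. By Lemma \ref{strich}, $u\in L^5(I;L^{10}_\loc)$.

The $u_n$ are bounded in $L^\infty L^6_\loc$. By Vitali's theorem, $f(u_n)$ and $R(t,u_n)$ therefore converge in $L^1_\loc$, and $\Sigma(t,u_n)$ converges in $L^2_\loc$. Since $\Sigma_s(t,u_n)$ converges boundedly almost everywhere, $\Sigma_s(t,u_n)\partial_tu_n\rightharpoonup\Sigma_s(t,u)u_t$ in $L^2_\loc$. Thus $U$ solves \eqref{sys}.

(ii) Put $\pi(t)=\exp\int_{t_0}^t\nu$. By \eqref{en}, every solution satisfies
\begin{equation}\label{en2}
\pi(t)E(U(t))+\int_{t_0}^t\!\!\int\pi\varrho\,(\Lambda+G)\,dx\,dr=E(U(t_0))+\int_{t_0}^t\pi\Gamma\,dr .
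\end{equation}
We use Ioffe's theorem \cite{Iof}. It says that, on a bounded open set, the integral of a nonnegative Carath\'eodory integrand which is convex in a group of variables is sequentially lower semicontinuous under weak $L^1$ convergence of those variables and strong $L^1$ convergence of the others. Apply it on $(t_0,t')\times B$, and let $t'\uparrow t$ and $B\uparrow\R^3$. Since $\Lambda+G\ge0$, the lower limit of the double integral for $U_n$ up to time $r_n$ is at least the double integral for $U$ up to time $t$. Subtracting the identities \eqref{en2} gives \eqref{defect}.
\end{proof}

\begin{lem}\label{exist}
For every $U_0\in X$, system \eqref{sys} has a solution on $[0,\infty)$ with $U(0)=U_0$.
\end{lem}

\begin{proof}
Let $\chi_n(x)=\chi(x/n)$ equal $1$ for $|x|\le n$ and $0$ for $|x|\ge2n$. Replace $U_0,\Sigma,R,g$ by
\[
\chi_nU_0,\qquad\chi_n\Sigma,\qquad\chi_nR,\qquad\chi_ng+(1-\chi_n)f(\cdot,0).
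\]
The bounds \eqref{bd} persist with $a$ replaced by $Ca$. So Lemmas \ref{energy} and \ref{strich} apply to the modified system, uniformly in $n$. We first find a solution of this system supported in $|x|\le2n+t$.

Suppose data in $\cE$ supported in $|x|\le2n+t_0$ are given at time $t_0$. Let $\mathcal K$ be the set of functions $\tilde u$ on $[t_0,t_0+T]$, supported in $|x|\le2n+t$, with
\[
\|\tilde u\|_{L^\infty H^1}\le A,\qquad\|\tilde u_t\|_{L^\infty L^2}\le A',\qquad\|\tilde u\|_{L^5L^{10}}\le\eta .
\]
This set is convex and compact in $C([t_0,t_0+T];L^2)$. Map $\tilde u$ to the first component $u$ of the solution of \eqref{lin} with the given data and, in terms of the modified coefficients,
\[
P=\Sigma(t,\tilde u),\qquad Q=g-f(\tilde u)-\lambda\tilde u+R(t,\tilde u)-(\alpha+\Sigma_s(t,\tilde u))\tilde u_t .
\]
Both $P$ and $Q$ vanish for $|x|>2n+t$, and hence so does $u$. Moreover
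\[
\|P\|_{L^1H^1}+\|Q\|_{L^1L^2}\le C\eta^5+C(A,A')T^{1/2}.
\]
Take $A=C_S\|U(t_0)\|_\cE+1$, and take $A'$ equal to $A$ plus the bound for $\|P\|_{L^\infty L^2}$ that \eqref{bd} gives on $[t_0,t_0+1]$. Choose $\eta$ small. Then choose $T$ so small that $C(A,A')T^{1/2}\le\eta^5$ and the free solution has $L^5L^{10}$ norm at most $\eta/2$. By \eqref{str}, the map sends $\mathcal K$ into itself. It is continuous, by the limit passages in Lemma \ref{limit}(i) and uniqueness for \eqref{lin}. Schauder's theorem gives a local solution.

By Zorn's lemma there is a maximal solution with this support property, defined on $[0,T^*)$. If $T^*<\infty$, then \eqref{gron} and Lemma \ref{strich} show that its forcing in \eqref{lin} lies in $L^1(0,T^*;\cE)$. It then has a limit in $\cE$ at $T^*$ and can be continued, which is a contradiction.

These global solutions are bounded in $C([0,T];X)$ for each $T$, uniformly in $n$, by \eqref{gron}. On any given ball they solve \eqref{sys} for large $n$. The proof of Lemma \ref{limit}(i) and a diagonal argument give the required solution.
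\end{proof}

We can now define
\begin{equation}\label{Phi}
\Phi(t,\tau,\omega,\xi)=\{\vec u(t):\ u\text{ is a }(\tau,\omega)\text{-solution on }[0,\infty),\ \vec u(0)=\xi\}.
\end{equation}
Spaces of continuous functions on unbounded intervals carry the topology of locally uniform convergence.

\begin{lem}\label{cocycle}
For every $\varepsilon$, $\Phi$ is a multivalued cocycle with compact values, and $\Phi(t,\tau,\omega,\cdot)$ is upper semicontinuous. If $u_n$ are $(\tau,\omega)$-solutions on $[0,\infty)$ and $\vec u_n(0)$ converges in $X$, then a subsequence of $\vec u_n$ converges in $C([0,\infty);X)$ to a $(\tau,\omega)$-solution.
\end{lem}

\begin{proof}
We start with the last statement. By \eqref{gron} and Lemma \ref{limit}(i), a subsequence of $U_n$ converges weakly on every compact interval to a solution $U$. For $t_0=0$ the right side of \eqref{defect} vanishes. By \eqref{rr}, $U_n(r_n)\to U(t)$ whenever $r_n\to t$, which is locally uniform convergence. The same follows for $\vec u_n$. This gives compact values and upper semicontinuity. The values are nonempty by Lemma \ref{exist}.

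Solutions can be concatenated. Also $u$ is a $(\tau,\omega)$-solution if and only if $u(t'+\cdot)$ is a $(\tau+t',\theta_{t'}\omega)$-solution. These two facts give the cocycle identity.

For fixed $\tau$ and $I$, the pairs $(\omega,\vec u)$ for which $u$ is a $(\tau,\omega)$-solution form a Borel subset of $\Omega_0\times C(I;X)$. Indeed, the requirement that the second component be the derivative of the first is closed, and the local $L^5L^{10}$ norms are lower semicontinuous. The equation needs to be tested only for countably many $t',t,\varphi$. Its right side is a limit of the sums \eqref{riem}, which are Borel in $\omega$ and continuous in $\vec u$. Measurability of $\Phi$ now follows from Lemma \ref{meas}, with $Y=\R^+\times\Omega_0\times X$, $Z=C([0,\infty);X)$ and $\pi=\vec u(t)$.
\end{proof}

\section{Asymptotic compactness of solutions}

Put
\begin{equation}\label{eps0}
\varepsilon_0=\Big(\frac{\mu}{2C_0\,\EE N_0^2}\Big)^{1/2},
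\end{equation}
and assume $|\varepsilon|<\varepsilon_0$. Whatever the size of $\EE N^2$, we can fix $\ell$ so small that, by \eqref{erg} and \eqref{ab},
\begin{equation}\label{nubar}
\bar\nu:=\lim_{T\to\infty}\frac1T\int_{-T}^0\nu(t)\,dt=\mu-2C_0\varepsilon^2\EE N_0^2-C_0C_1\ell^{2h}\EE N^2>0
\end{equation}
for every $\omega\in\Omega_0$. Decreasing $\ell$ increases $b$, but $b$ enters only the source term $\Gamma$.

Since $a$ grows at most linearly, temperedness of $\|\vec u(t)\|_X$, of $\|U(t)\|_X$ and of $E(U(t))$ are equivalent. Let $\cT(\tau,\omega)\subset C(\R;X)$ be the set of all $\vec u$ such that $u$ is a tempered $(\tau,\omega)$-solution on $\R$.

\begin{lem}\label{absorb}
The function $\mathcal L(t)=\int_{-\infty}^te^{-\int_r^t\nu}\,\Gamma(r)\,dr$ is finite, continuous and tempered. Every element of $\cT(\tau,\omega)$ satisfies $E(U(t))\le\mathcal L(t)$ for all $t$.
\end{lem}

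\begin{proof}
Let $0<\eta<\bar\nu/2$. By \eqref{nubar}, $\big|\int_r^0\nu-\bar\nu|r|\big|\le\eta|r|+C_\eta$ for $r\le0$. Hence, for $r\le t\le0$,
\[
-\int_r^t\nu\le-\bar\nu(|r|-|t|)+\eta|r|+\eta|t|+2C_\eta\le-\eta|r|+3\eta|t|+2C_\eta .
\]
By \eqref{erg} and \eqref{g}, $\int_{-\infty}^0e^{-\eta|r|}\Gamma(r)\,dr<\infty$. So $\mathcal L(t)\le C'_\eta e^{3\eta|t|}$ for $t\le0$, and the first claim follows. For the second, let $t_0\to-\infty$ in \eqref{gron}.
\end{proof}

\begin{lem}\label{compact}
Let $t_n\to\infty$, and let $u_n$ be $(\tau,\omega)$-solutions on $[-t_n,\infty)$ with
\[
e^{-\bar\nu t_n/2}E(U_n(-t_n))\to0 .
\]
Then a subsequence of $\vec u_n$ converges in $X$, locally uniformly on $\R$, to an element of $\cT(\tau,\omega)$. In particular, $\cT(\tau,\omega)$ is nonempty and compact.
\end{lem}

\begin{proof}
By \eqref{gron} and \eqref{nubar}, $E(U_n(t))\le\mathcal L(t)+o(1)$ locally uniformly in $t$. Lemma \ref{limit}(i) and a diagonal argument give a subsequence converging weakly, on every compact interval, to a solution $U$ on $\R$. By lower semicontinuity $E(U(t))\le\mathcal L(t)$, so $U$ is tempered.

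Let $r_n\to t$ and $t_0<t$. Since $E\ge0$, \eqref{defect} gives
\[
\limsup_nE(U_n(r_n))-E(U(t))\le e^{-\int_{t_0}^t\nu}\,\mathcal L(t_0).
\]
The right side tends to zero as $t_0\to-\infty$, by \eqref{nubar} and Lemma \ref{absorb}. By \eqref{rr}, $U_n(r_n)\to U(t)$ in $X$. This proves the convergence.

Solutions with $U_n(-n)=0$ exist by Lemma \ref{exist}, so $\cT(\tau,\omega)$ is nonempty. By Lemma \ref{absorb}, every sequence in $\cT(\tau,\omega)$ satisfies the hypothesis with $t_n=n$. This gives compactness.
\end{proof}

\section{Random attractors for wave equations}

We now prove the main result.

\begin{thm}\label{main}
Let $H\in(0,1)$, $1\le\gamma\le5$ and $K\ge0$. Suppose \eqref{s1}--\eqref{s2} and \eqref{f1}--\eqref{g} hold, with any constant $L$. Then \eqref{Phi} defines an upper semicontinuous multivalued cocycle with compact values on $X$, over an invariant Borel set $\Omega_0$ of full measure.

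There is $\varepsilon_0>0$, depending only on $\alpha,\lambda,\gamma,c_1,c_2,c_3$ and $H$, such that for $|\varepsilon|<\varepsilon_0$ this cocycle has a unique $\cD$-pullback attractor in $X$. It is given by
\begin{equation}\label{A}
\cA(\tau,\omega)=\{\vec u(0):\ \vec u\in\cT(\tau,\omega)\},
\end{equation}
and it depends only on the restriction of $\omega$ to $(-\infty,0]$. If $g$ is $T$-periodic, then $\cA(\tau+T,\omega)=\cA(\tau,\omega)$.
\end{thm}

\begin{proof}
The first statement is Lemma \ref{cocycle}. Take $\varepsilon_0$ from \eqref{eps0} and define $\cA$ by \eqref{A}. Its values are nonempty and compact by Lemma \ref{compact}. Temperedness is a Borel condition on $C(\R;X)$. So, as in Lemma \ref{cocycle}, the graph of $\cT(\tau,\cdot)$ is Borel, and Lemma \ref{meas} shows that $\cA(\tau,\cdot)$ is $\cF$-measurable.

By time translation,
\[
\cA(\tau+t,\theta_t\omega)=\{\vec u(t):\ \vec u\in\cT(\tau,\omega)\}\qquad(t\in\R).
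\]
Together with Lemma \ref{absorb}, this gives $\cA\in\cD$. It also gives invariance: an element of $\cT(\tau,\omega)$ remains in that set when its future is replaced by any other solution with the same value at time $0$.

Suppose $\cA$ does not attract some $D\in\cD$ at $(\tau,\omega)$. Then there are $t_n\to\infty$ and $(\tau,\omega)$-solutions $u_n$ on $[-t_n,\infty)$ such that $\vec u_n(-t_n)\in D(\tau-t_n,\theta_{-t_n}\omega)$ and $\vec u_n(0)$ stays a fixed distance from $\cA(\tau,\omega)$. These solutions satisfy the hypothesis of Lemma \ref{compact}, which gives a contradiction.

Two attractors are invariant members of $\cD$, so each attracts the other. Having compact values, they coincide. By Lemma \ref{exist}, every tempered solution on $(-\infty,0]$ extends to $\R$, so $\cA(\tau,\omega)$ depends only on the past of $\omega$. Finally, if $g$ is $T$-periodic, then $\cT(\tau+T,\omega)=\cT(\tau,\omega)$.
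\end{proof}

For smoother coefficients, $\cA$ is the attractor of a random dynamical system in the usual sense.

\begin{thm}\label{single}
In addition to the hypotheses of Theorem \ref{main}, suppose that $\partial_s\sigma$ exists and satisfies \eqref{s1}, and that for each ball $B$,
\[
|f(x,s)-f(x,s')|\le C_B(1+|s|+|s'|)^4|s-s'|\qquad(x\in B).
\]
Then, after removing an invariant Borel null set from $\Omega_0$, the cocycle $\Phi$ is single-valued and continuous in $(t,\xi)$. If $H=1/2$, then for each $\xi\in X$ the process $\Phi(\cdot,\tau,\omega,\xi)$ is the unique It\^o solution with initial state $\xi$ and paths in \eqref{class}.
\end{thm}

\begin{proof}
The coefficient $\partial_{y_4}\sigma=\jb{s}\partial_s\sigma$ satisfies \eqref{s1} with $q+1$ in place of $q$. By Kolmogorov's criterion, almost surely $\partial_{y_4}M$ exists and
\[
\sup_n\frac{[\partial_{y_4}M(j+\cdot)]_n}{e^{|n_4|}W_n}<\infty\qquad\text{for all }j\in\Z .
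\]
These conditions define an invariant Borel set, to which we restrict. Differentiating the series in Lemma \ref{split} in $y_4$ costs one factor $\jb{s}$. Hence, locally in $(t,x)$ and for all $s$,
\[
|\Sigma_{ss}|\le C,\qquad|\nabla_x\Sigma_s|\le C\jb{s},\qquad|R_s|\le C\jb{s}^p .
\]

Let $U_1,U_2$ solve \eqref{sys} with the same data at time $0$. Their difference $W=(w,z)$ satisfies
\begin{equation}\label{diff}
w_t=z+m_1w,\qquad z_t=\Delta w-m_2z+Vw,
\end{equation}
where
\[
m_1=\int_0^1\Sigma_s(t,u_2+rw)\,dr,\qquad m_2=\alpha+\Sigma_s(t,u_1),
\]
and, locally, $|V|\le C(1+|u_1|^4+|u_2|^4+|\partial_tu_2|)$. Locally in space and time, $m_i\in L^\infty_t(L^\infty\cap H^1)$. Also $V\in L^2_{t,x}$ locally, because $L^5L^{10}\cap L^\infty L^6\subset L^8_{t,x}$.

We estimate $W$ half a derivative below the energy. On an interval $J=[t_0,t_1]$ with $|J|\le1$, put
\[
\|W\|_Y=\|W\|_{L^\infty(H^{1/2}\times H^{-1/2})}+\|w\|_{L^4_{t,x}} .
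\]
For \eqref{lin}, the classical Strichartz estimate \cite{Sog} reads
\[
\|W\|_Y\le C\big(\|W(t_0)\|_{H^{1/2}\times H^{-1/2}}+\|P\|_{L^1H^{1/2}}+\|Q\|_{L^1H^{-1/2}+L^{4/3}_{t,x}}\big).
\]
The Kato--Ponce inequality \cite{GO} and the Gagliardo--Nirenberg inequality give
\[
\|m_0\varphi\|_{H^{1/2}}\le C\|m_0\|_{L^\infty}\|\varphi\|_{H^{1/2}}+C\|m_0\|_{H^{1/2,4}}\|\varphi\|_{L^4}
\le C\|m_0\|_{L^\infty\cap H^1}\|\varphi\|_{H^{1/2}\cap L^4}.
\]
By duality, multiplication by $m_0$ also maps $H^{-1/2}$ into $H^{-1/2}+L^{4/3}$.

Fix $r_0>0$ and the cone $\cC=\{|x|<r_0-t,\ t\ge0\}$. Take cutoffs $\zeta=1$ on $\{|x|\le r_0\}$ and $\zeta_1=1$ on the support of $\zeta$. Let $\mathcal S(w,z)$ be the solution of \eqref{lin} on $J$ with zero data and
\[
P=\zeta_1m_1w,\qquad Q=\zeta_1(Vw-m_2z).
\]
The preceding estimates and H\"older's inequality give
\[
\|\mathcal S\|_{Y\to Y}\le C\big(|J|^{3/4}+\|\zeta_1V\|_{L^2(J\times\R^3)}\big).
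\]
We can therefore divide $[0,r_0]$ into finitely many intervals on which this norm is at most $1/2$.

On such an interval, \eqref{diff} gives $\zeta W=W_0+\mathcal S(\zeta W)$. Here $W_0$ solves \eqref{lin} with data $\zeta W(t_0)$, $P=0$ and $Q=-2\nabla\zeta\cdot\nabla w-w\Delta\zeta$. If $W(t_0)$ vanishes on the section of $\cC$ at time $t_0$, then $W_0$ vanishes in $\cC$. By finite speed of propagation, $\mathcal S$ preserves this property. Hence $\zeta W=\sum_{j\ge0}\mathcal S^jW_0$ vanishes in $\cC$ over $J$. Induction over the intervals gives $W=0$ in $\cC$, and $r_0$ is arbitrary.

Thus $\Phi$ is single-valued, and Lemma \ref{cocycle} gives its continuity. The Borel map $\omega\mapsto\Phi(t,\tau,\omega,\xi)$ depends only on $\omega|_{[0,t]}$. Since analytic sets are universally measurable, it is measurable for the completed $\sigma$-algebra generated by $\omega|_{[0,t]}$. The process is therefore adapted, and the last claim follows from the observation after Definition \ref{sol}.
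\end{proof}

\section{Noise depending on the velocity}

Let $w$ be a real Wiener process and consider the It\^o equation
\begin{equation}\label{vel}
du_t+(\alpha u_t-\Delta u+\lambda u)\,dt=\varepsilon u_t\,dw .
\end{equation}
It has a unique solution $\vec u(t;\xi)$ for each $\xi\in\cE$. We allow any real $\alpha$, so the Stratonovich equation is covered too. The mechanism below is that of Skorokhod's unbounded random operators \cite{Sko}, but here a single Wiener process produces it.

\begin{thm}\label{noflow}
Let $\lambda>0$ and $\varepsilon\ne0$. There is a deterministic sequence $\xi_j\to0$ in $\cE$ such that
\[
\sup_j\|\vec u(1;\xi_j)\|_\cE=\infty\qquad\text{almost surely}.
\]
Consequently, no upper semicontinuous cocycle on $\cE$ with compact values contains, almost surely for each initial state, the solution of \eqref{vel}.
\end{thm}

\begin{proof}
We may assume $\varepsilon>0$. Use the norm $(\|\nabla u\|_{L^2}^2+\lambda\|u\|_{L^2}^2+\|u_t\|_{L^2}^2)^{1/2}$ on $\cE$. For $k>0$, let $z_k$ solve
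\[
dz=ikz\,dt+(\operatorname{Re}z)(\varepsilon\,dw-\alpha\,dt),\qquad z(0)=1 .
\]
Taking the Fourier transform of \eqref{vel}, we obtain
\begin{equation}\label{four}
\|\vec u(1;(0,\varphi))\|_\cE^2=\int|z_{k(\eta)}(1)|^2|\hat\varphi(\eta)|^2\,d\eta,\qquad k(\eta)=(\lambda+|\eta|^2)^{1/2}.
\end{equation}
The process $z_k$ solves a real linear system, so it never vanishes. Write $z_k=|z_k|e^{i\Theta_k}$ and $\varsigma=(\operatorname{Re}z_k)/z_k=\frac12(1+e^{-2i\Theta_k})$. It\^o's formula gives
\[
d\log z_k=\big(ik-\alpha\varsigma-\tfrac12\varepsilon^2\varsigma^2\big)dt+\varepsilon\varsigma\,dw .
\]
Hence $d\Theta_k=(k+O(1))\,dt+O(1)\,dw$, and
\begin{equation}\label{logz}
\log|z_k(1)|=\frac\varepsilon2w(1)+\frac\varepsilon2\int_0^1\cos2\Theta_k\,dw+O(1).
\end{equation}
All the $O(1)$ terms are bounded by deterministic constants independent of $k$.

Let $k_j=2^j\sqrt\lambda$ and $Z_j(t)=\sqrt2\int_0^t\cos2\Theta_{k_j}\,dw$ for $j\ge1$. It\^o's formula for $\sin(2\Theta_{k_i}\pm2\Theta_{k_j})$ shows that
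\[
\Big\|\int_0^1\cos(2\Theta_{k_i}\pm2\Theta_{k_j})\,dt\Big\|_{L^2(P)}\le\frac C{|k_i\pm k_j|}
\]
whenever the denominator is nonzero. So the quadratic covariation of $Z_i$ and $Z_j$ at time $1$ differs from $\delta_{ij}$ by $O(2^{-\max(i,j)})$ in $L^2(P)$.

Fix $n$ and $r\in\R^n$. The martingale $Z=\sum_{i=1}^nr_iZ_{j+i}$ has quadratic variation $[Z]_1$ that is uniformly bounded and tends to $|r|^2$ in $L^2(P)$ as $j\to\infty$. From $\EE\exp(iZ(1)+[Z]_1/2)=1$ we get $\EE e^{iZ(1)}\to e^{-|r|^2/2}$. Thus $(Z_{j+1}(1),\dots,Z_{j+n}(1))$ converges in law to $n$ independent standard normal variables. If $\mathcal N$ is one such variable, then
\[
P\big(\sup_jZ_j(1)\le A\big)\le P(\mathcal N\le A)^n\qquad\text{for all }A\text{ and }n .
\]
By \eqref{logz}, $\sup_j|z_{k_j}(1)|=\infty$ almost surely.

The map $k\mapsto z_k(1)$ is continuous in $L^2(P)$. Choose real $\varphi_j$ with $\|\varphi_j\|_{L^2}=1$, whose Fourier transform is supported in a shell on which $\EE|z_{k(\eta)}(1)-z_{k_j}(1)|^2\le2^{-j}$. By \eqref{four}, $Y_j=\|\vec u(1;(0,\varphi_j))\|_\cE$ satisfies $Y_j-|z_{k_j}(1)|\to0$ almost surely. So $\limsup_jY_j=\infty$ almost surely. Choose $j_1<j_2<\cdots$ with
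\[
P\Big(\max_{j_n\le j<j_{n+1}}Y_j<n^2\Big)\le2^{-n},
\]
and put $\xi_j=(0,\varphi_j)/n$ for $j_n\le j<j_{n+1}$. The Borel--Cantelli lemma gives the first claim.

The second claim follows because an upper semicontinuous map with compact values sends the compact set $\{0\}\cup\{\xi_j\}$ to a compact set.
\end{proof}

\end{document}
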